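# Solitary Waves of Finite Energy in the Positive–Negative Index Zigzag Array: Localization Without a Spectral Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**. We study steady pulses in a zigzag array of Kerr waveguides with alternating signs of the refractive index. The known solitary waves of this array are localized in one direction only and carry infinite energy. Localization in both directions is hindered by the absence of a complete gap in the linear spectrum. We prove that pulses localized both along and across the array nevertheless exist, with the carrier at the conical point of the spectrum. They exist for all focusing nonlinearities and arbitrarily weak zigzag coupling, throughout an explicit interval of velocities. When the negative-index waveguides are linear, we also prove that pulses of finite energy exist for an open set of velocities. These are exact solitary waves embedded in the continuous spectrum.

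## 1 Introduction

In a medium with a negative refractive index (NRI), the energy of a wave flows against its phase [1]. Tunnelling between an NRI waveguide and a waveguide with a positive refractive index (PRI) therefore couples a backward wave to a forward one. This oppositely directional coupler has a gap in its linear spectrum. With a Kerr nonlinearity it is bistable [2] and supports gap solitons [3].

The coupler can be repeated periodically, and a zigzag arrangement [4] adds coupling between next nearest neighbors. The result is the alternating nonlinear optical waveguide zigzag array (ANOWZA). Kazantseva and Maimistov [5, 6] found steady pulses in it for linear NRI waveguides. They assumed that all waveguides of one kind carry the same envelope, up to a phase $e^{in\varphi}$. Such a pulse fills the whole width of the array, so its energy is infinite. The discrete solitons found in [7, 8] are confined to a few waveguides, but their intensity is constant along each waveguide, and their energy is again infinite. To our knowledge, no solitary wave of this array that is localized in both directions has been reported.

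The obstacle is that the gap closes at $\varphi=\pi/2$, where the spectrum has a conical (Dirac) point. Light bullets were computed in arrays of Bragg gratings [9], but there they lie in a gap. Solitons at a Dirac point were found numerically in triangular lattices [10]. They were constructed rigorously for continuum massless Dirac equations by Borrelli [11] and by Borrelli and Frank [12]. An equation of that type is only the long-wave limit of the array.

Here two results are proved for the full system of coupled waveguides. Pulses localized in both directions exist at every velocity for which the Dirac point is the only linear resonance (Theorem 1). In the asymmetric array of [5, 6], pulses of finite energy exist in part of this range (Theorem 2).

We use a dual variational principle, as Isobe did for critical Dirac equations [13]. Compactness comes from a strict inequality of the Brezis–Nirenberg type [14] and from Lions' concentration method [15]. Cancelling a tail by mirror symmetry is an idea familiar from linear bound states in the continuum [16]. The new steps are the two strict inequalities (17) and (21).

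## 2. Alternating nonlinear optical waveguide zigzag array

### 2.1. Model and basic equations

Let the even waveguides be PRI and the odd ones NRI. The normalized envelopes obey [6]

$$i(\partial_\tau+\partial_\zeta)q_n+c_1(q_{n-1}+q_{n+1})+c_2(q_{n-2}+q_{n+2})+r_1|q_n|^2q_n=0,\quad n\text{ even},\tag{1}$$

$$i(\partial_\tau-\partial_\zeta)q_n+c_1(q_{n-1}+q_{n+1})+c_3(q_{n-2}+q_{n+2})+r_2|q_n|^2q_n=0,\quad n\text{ odd}.\tag{2}$$

We assume throughout that

$$c_1>0,\qquad c_2,c_3,r_1,r_2\ge0,\qquad c_2+c_3>0,\qquad r_1+r_2>0.$$

The energy of the wave is $E=\sum_n\int|q_n|^2d\zeta$.

For $|\beta|<1$ we seek a pulse with velocity $-\beta$ in the form

$$q_{2j}=\frac{(-1)^ju_j(x)}{\sqrt{1+\beta}}e^{i\Theta},\qquad q_{2j+1}=\frac{(-1)^jw_j(x)}{\sqrt{1-\beta}}e^{i\Theta},\tag{3}$$

where

$$x=\frac{c_1(\zeta+\beta\tau)}{\sqrt{1-\beta^2}},\qquad \Theta=(c_3-c_2)\zeta-(c_2+c_3)\tau .$$

Each waveguide now has its own envelope. Substitution gives

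$$\begin{aligned}iu_j'+w_j-w_{j-1}+\alpha_1(2u_j-u_{j-1}-u_{j+1})+\rho_1|u_j|^2u_j&=0,\\-iw_j'+u_j-u_{j+1}+\alpha_2(2w_j-w_{j-1}-w_{j+1})+\rho_2|w_j|^2w_j&=0,\end{aligned}\tag{4}$$

with

$$\alpha_1=\frac{c_2}{c_1}\sqrt{\frac{1-\beta}{1+\beta}},\quad \alpha_2=\frac{c_3}{c_1}\sqrt{\frac{1+\beta}{1-\beta}},\quad \rho_1=\frac{r_1\sqrt{1-\beta}}{c_1(1+\beta)^{3/2}},\quad \rho_2=\frac{r_2\sqrt{1+\beta}}{c_1(1-\beta)^{3/2}}.$$

Put $\delta=\alpha_1+\alpha_2>0$ and $d=(\alpha_1-\alpha_2)/2$. The parameter $\delta$ is that of [6] at $\varphi=0$.

We regard $\psi=(u,w)$ as a function of $z=(x,j)$ on $\Omega=\mathbb R\times\mathbb Z$. Integrals over $\Omega$ include the sum over $j$. We write $\langle z\rangle=1+|z|$ and $\|F\|_q^q=\int(|F_1|^q+|F_2|^q)$, and $(\cdot,\cdot)$ is the $L^2$ product. The letter $C$ denotes constants that may change from line to line.

We use the Hardy–Littlewood–Sobolev (HLS) inequality [17]: in the plane, convolution with $|z|^{-1}$ is bounded from $L^t$ to $L^q$ when $1<t<2$ and $1/q=1/t-1/2$. The same holds on $\Omega$ for the kernel $\langle z\rangle^{-1}$, as one sees by extending $F(x,j)$ to the step function $F(x,\lfloor y\rfloor)$.

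### 2.2. Linear waves in the array

System (4) reads $A\psi=f$, where $f=(\rho_1|u|^2u,\rho_2|w|^2w)$. On harmonic waves $e^{i(Kx+\eta j)}$ the operator $A$ acts as

$$A=\begin{pmatrix}K-\alpha_1s&\bar\mu\\ \mu&-K-\alpha_2s\end{pmatrix},\qquad \mu=e^{i\eta}-1,\quad s=|\mu|^2=4\sin^2\frac\eta2 .$$

With the Pauli matrices $\sigma_2,\sigma_3$, its inverse is

$$G=\frac{K'\sigma_3+N}{K'^2+\kappa^2},\qquad K'=K-ds,\quad \kappa^2=s\Big(1-\frac{\delta^2s}{4}\Big),\quad N=\begin{pmatrix}\delta s/2&\bar\mu\\ \mu&\delta s/2\end{pmatrix}.\tag{5}$$

Write $p=(K,\eta)$, with $|\eta|\le\pi$. If $\delta<1$, the denominator vanishes only at the Dirac point $p=0$, and $|G|\le C/|p|$. If $\delta>1$, it vanishes on a curve.

A different carrier $\Theta$ would, apart from a shift of $K$, add a nonzero multiple of the unit matrix to $A$. The determinant would then also vanish on a curve. This explains the choice (3) and the condition

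$$\delta<1,\tag{6}$$

which is assumed from now on. It defines a nonempty interval of $\beta$ exactly when $4c_2c_3<c_1^2$. For $c_2=c_3$ this interval is $\beta^2<1-4c_2^2/c_1^2$.

For long waves $A$ reduces to the massless Dirac operator $A_0=K\sigma_3+\eta\sigma_2$. Its inverse $G_0=A_0/|p|^2$ is convolution in the plane $z=(x,y)$ with

$$g_0(z)=\frac{i(x\sigma_3+y\sigma_2)}{2\pi|z|^2}.$$

**Field of a point source**

Integrating (5) over $K$ gives the Green function of the array for $x\ne0$:

$$g(x,j)=\frac1{4\pi}\int_0^{2\pi}e^{ij\eta+idsx-\kappa|x|}\Big(i\sigma_3\operatorname{sgn}x+\frac N\kappa\Big)d\eta.\tag{7}$$

Here $\kappa=2\sin(\eta/2)\sqrt{1-\delta^2\sin^2(\eta/2)}$. Both $\kappa$ and $N/\kappa$ are smooth on the closed interval $[0,2\pi]$, so $g$ is bounded. At the two ends $N/\kappa$ equals $\sigma_2$ and $-\sigma_2$.

Take a smooth cutoff $\chi$ that equals one near $0$ and satisfies $\chi(\eta)+\chi(2\pi-\eta)=1$. Put $\lambda=|x|-ij$. The integrand of (7), multiplied by $\chi$, is $e^{-\lambda\eta}b(\eta)$, where

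$$b=\chi e^{-|x|\nu}\Big(i\sigma_3\operatorname{sgn}x+\frac N\kappa\Big),\qquad \nu=\kappa-\eta-ids\operatorname{sgn}x .$$

We have $\nu(0)=\nu'(0)=0$, and $\kappa\ge c_0\eta$ on the support of $\chi$ for some $c_0>0$. Hence

$$|b'(0)|\le C,\qquad |e^{-\lambda\eta}b''|\le C(1+|x|+x^2\eta^2)e^{-c_0\eta|x|}.$$

The last expression has an integral over $[0,2\pi]$ that is bounded uniformly in $x$. Two integrations by parts therefore give $(i\sigma_3\operatorname{sgn}x+\sigma_2)/\lambda+O(|z|^{-2})$. The other end of the interval gives $(i\sigma_3\operatorname{sgn}x-\sigma_2)/\bar\lambda+O(|z|^{-2})$. Adding the two, we obtain

$$|g(z)-g_0(z)|\le C|z|^{-2}\quad(|z|\ge1),\qquad |g(z)|\le C\langle z\rangle^{-1}.\tag{8}$$

In particular $g\in L^4(\Omega)$.

The constants depend on $\delta$ only through the behavior of $\kappa$ near $\eta=\pi$. Suppose that $G$ is multiplied by a fixed smooth function of $\eta$ that vanishes near $\pi$ and equals one near $0$ and $2\pi$. Then (8) holds for the new kernel uniformly in $\delta<1$ and $|d|\le1/2$.

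## 3. Nonlinear waves localized along and across the array

### 3.1. Variational formulation

For two-component functions $F\in L^{4/3}$ write $\|F\|=\|F\|_{4/3}$ and

$$D(F)=(|F_1|^{-2/3}F_1,\;|F_2|^{-2/3}F_2).$$

The inverse of $D$ is the componentwise cubic map $v\mapsto|v|^2v$, which is continuous from $L^4$ to $L^{4/3}$. With $P=\operatorname{diag}(\rho_1^{1/4},\rho_2^{1/4})$ define

$$TF=P\,g*(PF),\qquad Q(F)=(F,TF),\qquad J=\sup_{F\ne0}\frac{Q(F)}{\|F\|^2}.$$

Define $T_0,Q_0,J_0$ in the same way in the plane, using $g_0$. The forms are real because the symbols are Hermitian. By the HLS inequality $T$ and $T_0$ are bounded from $L^{4/3}$ to $L^4$, so $J$ and $J_0$ are finite.

Also $J_0>0$. To see this, take a single component of $F$ with $\rho_l>0$, and let its spectrum lie in $K>0$ for $l=1$ or in $K<0$ for $l=2$.

Suppose that $F\ne0$ satisfies

$$TF=\Lambda D(F),\qquad\Lambda>0.\tag{9}$$

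Set $\psi=\Lambda^{-3/2}g*(PF)$. Then $P\psi=\Lambda^{-1/2}D(F)$, so that

$$f=PD^{-1}(P\psi)=\Lambda^{-3/2}PF .$$

Thus $\psi$ is a nonzero element of $L^4$ with $\psi=g*f$, and it solves (4). The same statement holds in the plane for $A_0\psi=f$.

The quotient $Q(F)/\|F\|^2$ is bounded and continuously differentiable away from zero. Ekeland's principle [18] then provides a maximizing sequence along which its derivative tends to zero:

$$\|F_k\|=1,\qquad\|TF_k-\Lambda D(F_k)\|_4\to0,\tag{10}$$

with $\Lambda=J$. There is a similar sequence for $T_0$, with $\Lambda=J_0$.

### 3.2. Tails of the pulses

Let $\psi\in L^4$ satisfy $\psi=g*f$ on $\Omega$, or $\psi=g_0*f$ in the plane. Write $f=V\psi$, where $V=\operatorname{diag}(\rho_1|u|^2,\rho_2|w|^2)\in L^2$.

We first use the Brezis–Kato argument [19]. Fix $2<q<\infty$. Split $V=V'+V''$, with $V''$ bounded and compactly supported and with $\|V'\|_2$ small. By the Hölder and HLS inequalities, the map $\phi\mapsto g*(V'\phi)$ is a contraction on both $L^4$ and $L^q$. The term $g*(V''\psi)$ belongs to both spaces. Uniqueness of the fixed point in $L^4$ gives

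$$\psi\in L^q\quad\text{for all }2<q<\infty.\tag{11}$$

The same argument applies to $g_0$. In particular $f\in L^1\cap L^2$ and $V\in L^{3/2}$.

Now work on $\Omega$. Since $g\in L^4$ and $f\in L^{4/3}$, the function $\psi$ is bounded. By (4) it is smooth in $x$. The weight $m(z)=\min(\langle z\rangle,L)$ satisfies $m(z)\le m(z')+|z-z'|$, so (8) gives, for any $R$,

$$m(z)|\psi(z)|\le C(1+R)\|f\|_1+C\int_{|z'|>R}\frac{|V(z')|\,m(z')|\psi(z')|}{\langle z-z'\rangle}dz'.$$

The kernel $\langle z\rangle^{-1}$ belongs to $L^3$. For large $R$, independent of $L$, the last term is therefore at most $\frac12\sup m|\psi|$. Letting $L\to\infty$, we find $|\psi|\le C\langle z\rangle^{-1}$ and $|f|\le C\langle z\rangle^{-3}$.

Put $M=\int_\Omega f$. For large $|z|$ and $|z'|\le|z|/2$, estimate (8) gives

$$|g(z-z')-g_0(z)|\le C\langle z'\rangle|z|^{-2}.$$

The region $|z'|>|z|/2$ contributes $O(|z|^{-2})$ to both $\psi(z)$ and $g_0(z)M$. Consequently

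$$\psi(z)=g_0(z)M+O(|z|^{-2}\ln|z|).\tag{12}$$

If $M=0$, then (12) gives $|f|\le C\langle z\rangle^{-5}$, and repeating the estimate removes the logarithm:

$$M=0\quad\Longrightarrow\quad|\psi(z)|\le C\langle z\rangle^{-2}.\tag{13}$$

Since $|g_0(z)M|=|M|/(2\pi|z|)$, the energy is finite if and only if $M=0$.

### 3.3. Long-wave limit

A maximizing sequence on the array might spread out indefinitely. To exclude this we compare $J$ with $J_0$.

**The optimal pulse in the continuum**

Take a sequence (10) for $T_0$ with $\Lambda=J_0$. Translations and the dilations $F\mapsto h^{3/2}F(hz)$ preserve (10). Call $\int_B(|F_1|^{4/3}+|F_2|^{4/3})$ the mass of $F$ in a set $B$. Fix a small $m_0\in(0,1)$. We can arrange that the largest mass of $F_k$ in a unit disc is $m_0$, and that it is attained in the disc centered at the origin. Pass to a subsequence that converges weakly to some $F$.

Split $g_0$ into a part near the origin, of arbitrarily small $L^{4/3}$ norm, and a part in $L^4$. Convolution of $F_k$ with the first part is small in $L^2$ by Young's inequality. Convolution with the second part converges pointwise and boundedly. Hence $T_0F_k\to T_0F$ in $L^2_{\rm loc}$. By (10), a subsequence of $D(F_k)$ converges almost everywhere. Then $F_k\to F$ almost everywhere, and $T_0F=J_0D(F)$.

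Suppose that $F=0$. Let $0\le\chi\le1$ be a Lipschitz function supported in a unit disc $B$ and equal to one on the concentric disc of radius $1/2$. The commutator $[\chi,T_0]$ has a kernel bounded by $C\langle z-z'\rangle^{-1}$. So $[\chi,T_0]F_k\to0$ pointwise and boundedly, and hence in $L^4(B)$. From (10) and Hölder's inequality,

$$J_0\|\chi D(F_k)\|_4\le C\|\chi F_k\|+o(1)\le C\sqrt{m_0}\,\|\chi D(F_k)\|_4+o(1).$$

Here $C$ is the norm of $T_0$, and we choose $m_0$ so that $C\sqrt{m_0}<J_0$. Then the mass in every fixed disc of radius $1/2$ tends to zero. This contradicts the normalization.

Thus $0<\|F\|\le1$. The relation

$$J_0\|F\|^{4/3}=Q_0(F)\le J_0\|F\|^2$$

forces $\|F\|=1$, so $F$ is a maximizer.

Let $\psi_0=(u_0,w_0)=J_0^{-3/2}g_0*(PF)$ be the corresponding solution. By (11) its source $f$ lies in $L^2$, so $\nabla\psi_0\in L^2$ by Plancherel's theorem. Also $\psi_0\in L^3\cap L^8$ and $|\nabla F|\le C|\psi_0|^2|\nabla\psi_0|$. Therefore

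$$F\in L^1\cap L^2,\qquad\nabla F\in L^{4/3}.\tag{14}$$

Neither $\partial_yu_0$ nor $\partial_yw_0$ vanishes identically. Indeed, the equations are

$$-i\partial_xu_0-\partial_yw_0=\rho_1|u_0|^2u_0,\qquad\partial_yu_0+i\partial_xw_0=\rho_2|w_0|^2w_0 .$$

An $L^4$ function independent of $y$ is zero. If one component is zero, these equations make the other independent of $y$, and so zero as well.

**Gain due to the zigzag coupling**

We now transfer $F$ to the array at a large scale $1/h$. Let $\chi(p)$ be a smooth cutoff supported in $|p|\le1$ and equal to one near zero, and put $\widehat{F^h}=\chi(hp)\hat F$. The smoothing kernel has unit integral and zero first moments. By (14) and the first-order Taylor formula in $L^{4/3}$, we have $\|F^h-F\|=o(h)$. Hence

$$\|F^h\|=1+o(h),\qquad Q_0(F^h)=J_0+o(h).\tag{15}$$

Define a trial function on $\Omega$ by

$$H_l(x,j)=h^{3/2}\int_{-1/2}^{1/2}F^h_l\big(hx,\,h(j+t+t_l)\big)\,dt,\qquad t_1=0,\quad t_2=\tfrac12 .$$

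Jensen's inequality gives $\|H\|\le\|F^h\|$. Since $F^h$ is band-limited, sampling produces no aliasing, and for $|\eta|\le\pi$

$$\hat H(p)=h^{-1/2}S(\eta)U(\eta)\widehat{F^h}(p/h),\qquad S=\frac{\sin(\eta/2)}{\eta/2},\quad U=\operatorname{diag}(1,e^{i\eta/2}).$$

With $\Gamma=\operatorname{diag}(\alpha_1,\alpha_2)$ we have

$$\tilde A:=U^\dagger AU=K\sigma_3+2\sin(\eta/2)\,\sigma_2-s\Gamma=A_0-\eta^2\Gamma+O(|\eta|^3).$$

Put $G_h(p)=h\tilde A(hp)^{-1}$. Then

$$Q(H)=\int(P\widehat{F^h})^\dagger\,S(h\eta)^2G_h(p)\,P\widehat{F^h}\,\frac{d^2p}{(2\pi)^2}.$$

For $|hp|\le1$ we have $|G_h|\le C/|p|$, $S(h\eta)^2=1+O(h^2\eta^2)$, and

$$G_h-G_0=G_h\big(h\eta^2\Gamma+O(h^2|\eta|^3)\big)G_0 .$$

So $(S^2G_h-G_0)/h$ is uniformly bounded in this region and converges pointwise to $\eta^2G_0\Gamma G_0$. Because $\hat F\in L^2$, dominated convergence and (15) give

$$Q(H)=J_0+hJ_0^3\big(\alpha_1\|\partial_yu_0\|_2^2+\alpha_2\|\partial_yw_0\|_2^2\big)+o(h).\tag{16}$$

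The coefficient of $h$ is positive, while $\|H\|\le1+o(h)$. It follows that

$$J>J_0.\tag{17}$$

This is the point at which the zigzag geometry is used.

### 3.4. Pulses localized in both directions

Let $F_k$ be any sequence on $\Omega$ that satisfies (10) with some $\Lambda>J_0$. Then $Q(F_k)\to\Lambda$. Let $m_k$ be the largest mass of $F_k$ in a unit cell $[l,l+1)\times\{j\}$, with $l,j\in\mathbb Z$.

Extend $F_k$ to the plane as a step function of $y$, which preserves its norm. By (8), the difference $Q(F_k)-Q_0(F_k)$ is a double integral over the plane whose kernel is bounded by

$$C|z-z'|^{-1}\langle z-z'\rangle^{-1}.$$

By the HLS inequality, the region $|z-z'|>R$ contributes at most $C/R$. In the remaining region each cell interacts with a bounded number of cells. Applying the HLS inequality to each pair bounds this part by

$$C_R\sum_{\rm cells}(\text{mass})^{3/2}\le C_R\sqrt{m_k}.$$

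If $m_k\to0$ along a subsequence, we would obtain $\Lambda\le J_0$. Hence $m_k$ stays bounded away from zero.

Translate $F_k$ by a point $z_k\in\Omega$ so that a cell of largest mass lies at the origin, and pass to a weak limit $F$. Since $g\in L^4$, we have $TF_k\to TF$ pointwise and boundedly, and hence in $L^4_{\rm loc}$. By (10), $D(F_k)$ converges in $L^4_{\rm loc}$. Therefore

$$F_k(\cdot+z_k)\to F\ne0\ \text{ in }L^{4/3}_{\rm loc},\qquad TF=\Lambda D(F).\tag{18}$$

By (17) we may take $\Lambda=J$. Together with Sections 3.1 and 3.2, this proves the first result.

**Theorem 1.** *Under the assumptions of Section 2.1, for every $\beta\in(-1,1)$ with $\delta<1$, equations (1)–(2) have a nonzero smooth solution of the form (3) such that*

$$|q_n(\zeta,\tau)|\le\frac{C}{1+|n|+|\zeta+\beta\tau|}.$$

*Its far field is given by (12).*

### 3.5. Pulses of finite energy

We now turn to the asymmetric array of [5, 6], in which $r_2=0$. Rescaling $\psi$, we may set $\rho_1=1$. Only the first component of $F$ enters $Q$, so we treat $F$ as a scalar. The operator $T$ then has the symbol

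$$G_{11}=\frac{K'+\delta s/2}{K'^2+\kappa^2}.$$

This symbol is even in $\eta$. Hence $T$, like $D$, preserves the class of functions with

$$F(x,1-j)=-F(x,j).\tag{19}$$

A solution of (9) in this class has $M=0$. The first component of $M$ cancels in pairs, and the second vanishes because $\rho_2=0$.

Let $J_s$ be the supremum of $Q(F)/\|F\|^2$ over the class (19). A maximizing sequence in this class faces a new danger: it may split into two mirror images that move apart. We exclude this for $\delta$ close to one.

Put $\varepsilon=2\sqrt{1-\delta^2}$ and $\theta=\eta-\pi$. Then

$$s=4\cos^2\frac\theta2,\qquad\kappa^2=s\Big(\frac{\varepsilon^2}4+\delta^2\sin^2\frac\theta2\Big).\tag{20}$$

All limits below are taken as $\varepsilon\to0$ and are uniform in $|d|\le1/2$.

**Upper bound for $J$**

Let $0\le\chi(\theta)\le1$ be smooth, equal to one near zero, and supported in $|\theta|\le\pi/2$. By the remark after (8) and the HLS inequality, the symbol $(1-\chi)G_{11}$ contributes at most $C\|F\|^2$ to $Q(F)$, uniformly in $\varepsilon$.

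With the measure $dK\,d\eta/(2\pi)^2$, the Hausdorff–Young inequality reads $\|\hat F\|_4\le\|F\|_{4/3}$. So the symbol $\chi G_{11}$ contributes at most $\|\chi G_{11}\|_2\|F\|^2$. Integration over $K$ gives

$$\|\chi G_{11}\|_2^2=\frac1{2\pi}\int\chi^2\Big(\frac1{4\kappa}+\frac{\delta^2s^2}{16\kappa^3}\Big)d\theta .$$

By (20), $\kappa^2\ge(\varepsilon^2+\theta^2)/C$ on the support of $\chi$, and $\kappa^2/\varepsilon^2\to1+t^2$ at $\theta=\varepsilon t$. The first term in the integral is $O(|\ln\varepsilon|)$. For the second we use dominated convergence and $\int(1+t^2)^{-3/2}dt=2$. The result is $\|\chi G_{11}\|_2^2=(1+o(1))/(\pi\varepsilon^2)$, whence

$$J\le\frac{1+o(1)}{\sqrt\pi\,\varepsilon}.$$

**Lower bound for $J_s$**

For a function $\Phi$ in the plane put

$$I(\Phi)=\frac{(\Phi,(1-\Delta)^{-1}\Phi)}{\|\Phi\|^2}.$$

Let $\gamma=e^{-|z|^2/2}$, so that $\int\gamma^4=\pi/2$ and $(\gamma,(1-\Delta)\gamma)=2\pi$. The Cauchy–Schwarz inequality gives

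$$(\gamma^3,\gamma)^2<(\gamma^3,(1-\Delta)^{-1}\gamma^3)\,(\gamma,(1-\Delta)\gamma).$$

It is strict because $(1-\Delta)\gamma=(3-|z|^2)\gamma$ is not a multiple of $\gamma^3$. Thus

$$I(\gamma^3)>\frac{(\pi/2)^2}{2\pi\,(\pi/2)^{3/2}}=\frac1{2\sqrt{2\pi}}.$$

Cut off the spectrum of $\gamma^3$ smoothly at a large radius. This produces a fixed radial Schwartz function $\Phi$ with compactly supported spectrum and $2I(\Phi)>1/\sqrt{2\pi}$.

Take the trial function

$$F(x,j)=(-1)^je^{4idx}\varepsilon^{3/2}\,\Phi\big(\varepsilon x,\varepsilon(j-\tfrac12)\big).$$

It satisfies (19), and $\|F\|\to\|\Phi\|$ by convergence of Riemann sums. For small $\varepsilon$ there is no aliasing, so

$$|\hat F(4d+\varepsilon\xi,\pi+\varepsilon t)|=\varepsilon^{-1/2}|\hat\Phi(\xi,t)|.$$

At these points $K'=\varepsilon\xi+O(\varepsilon^2)$. By (20), $\varepsilon^2G_{11}\to2/(1+\xi^2+t^2)$ uniformly on the support of $\hat\Phi$. Hence

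$$J_s\ge\frac{2I(\Phi)+o(1)}{\varepsilon}.$$

Compare the two bounds, and note that $J_0$ does not depend on $\delta$ or $d$. There is then an absolute constant $\delta_*<1$ such that

$$J_s>\max\big(J_0,\;J/\sqrt2\big)\qquad\text{for }\delta_*<\delta<1.\tag{21}$$

**The pulse does not split**

Apply Ekeland's principle within the class (19). The residual $TF_k-J_sD(F_k)$ belongs to this class, and so does its image under $D^{-1}$. Testing against that image shows that the residual tends to zero in $L^4$. Thus (10) holds with $\Lambda=J_s>J_0$, and (18) applies.

Write $z_k=(x_k,j_k)$. Translation in $x$ preserves (19), so we may take $x_k=0$.

Suppose that $|j_k|\to\infty$. Any fixed neighborhood of $z_k$ is then eventually disjoint from its mirror image, and the two contain equal masses. The limit in (18) therefore has $0<\|F\|^{4/3}\le1/2$. But

$$J_s\|F\|^{4/3}=Q(F)\le J\|F\|^2$$

now gives $J_s\le J/\sqrt2$, contrary to (21).

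So $j_k$ is bounded along a subsequence. The sequence $F_k$ itself then has a nonzero local limit, which solves (9) and satisfies (19). The corresponding pulse has $u_{1-j}=-u_j$ and $M=0$, and (13) applies. This proves the second result.

**Theorem 2.** *There is an absolute constant $\delta_*<1$ with the following property. Under the assumptions of Section 2.1, if $r_2=0$ and $\delta_*<\delta<1$, then equations (1)–(2) have a nonzero smooth solution of the form (3) such that*

$$|q_n(\zeta,\tau)|\le\frac{C}{(1+|n|+|\zeta+\beta\tau|)^2}.$$

*In particular, $0<E<\infty$.*

The function $\delta(\beta)$ is continuous and unbounded on $(-1,1)$, and its infimum is $2\sqrt{c_2c_3}/c_1$. Hence every asymmetric zigzag array with $4c_2c_3<c_1^2$ supports finite-energy pulses for a nonempty open set of velocities, however weak the zigzag coupling. The substitution $n\to n+1$, $\zeta\to-\zeta$ gives the same result when the PRI waveguides are the linear ones.

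## 4. Conclusion

The steady pulses of the ANOWZA found in [5, 6] are uniform across the array. We have shown that the same equations have steady pulses localized in both directions, although the array has no complete gap. The carrier lies at the Dirac point, and the next-nearest-neighbor coupling prevents the pulse from spreading. Such pulses exist at every velocity with $\delta<1$, whether one or both kinds of waveguide are nonlinear.

When only one kind is nonlinear, mirror symmetry removes the leading part of the tail. For $\delta_*<\delta<1$ this gives solitary waves of finite energy embedded in the continuous spectrum.

The value of $\delta_*$ has not been computed. Outside the range of Theorem 2 we have not determined whether $M$ vanishes, so the energy of the pulses of Theorem 1 may diverge logarithmically. The straight array, $c_2=c_3=0$, is not covered by the argument, and the stability of the new pulses remains open.
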